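\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{definition}[theo]{Definition}

\title{Strong Property $(T)$ and fine hyperbolic graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{0.8\textwidth}
\textsc{Abstract.} We give a short, self-contained proof of a theorem of Lajoinie-Dodel: a group with strong Property $(T)$ has bounded orbits on every uniformly fine hyperbolic graph. This rules out strong Property $(T)$ for infinite groups that are hyperbolic relative to proper subgroups.

The proof rests on one lemma about geodesic triangles and on a telescoping sum of truncated distance functions. The representation it produces has at most linear growth, where the earlier bound was quadratic.
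\end{minipage}
\end{center}

\section{Introduction}

Kazhdan's Property $(T)$ \cite{Kaz} is a rigidity property of unitary representations. It is compatible with negative curvature, as the uniform lattices of $Sp(n,1)$, $n\ge 2$, show. Lafforgue's \emph{strong Property $(T)$} \cite{Laf} asks for the same rigidity from Hilbert space representations whose norm grows at a small exponential rate. Higher rank lattices still have it \cite{dlS}. Infinite hyperbolic groups do not: by \cite[Th\'eor\`eme 1.4]{Laf}, a group with strong Property $(T)$ has bounded orbits on every hyperbolic graph of bounded degree.

Lajoinie-Dodel extended this result to \emph{uniformly fine} graphs. These may have vertices of infinite degree, and they include the coned-off graphs of relatively hyperbolic groups. The purpose of this article is to give a simpler proof of that extension.

\begin{theo}\label{main}\cite[Theorem 1.3]{LD}
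If a locally compact group with strong Property $(T)$ acts by isometries on a uniformly fine hyperbolic graph, then all its orbits are bounded.
\end{theo}

As usual, actions and homomorphisms are continuous, so vertex stabilizers are open. We also reprove the two applications given in \cite{LD}.

\begin{corollary}\label{cor}\cite[Corollaries 1.4 and 1.5]{LD}
Let $\Gamma$ be hyperbolic relative to $H_1,\dots,H_m$. The image of any homomorphism from a group with strong Property $(T)$ to $\Gamma$ is finite or conjugate into some $H_i$. In particular, if $\Gamma$ is infinite and the $H_i$ are proper subgroups, then $\Gamma$ does not have strong Property $(T)$.
\end{corollary}

Theorem \ref{main} will follow from the next statement.

\begin{theo}\label{rep}
Let a locally compact group $G$ act by isometries on a uniformly fine hyperbolic graph $X$. Fix a vertex $x$ and set $l(g)=d(x,gx)$. There are a strongly continuous representation $\pi$ of $G$ on a Hilbert space $H$, a non-zero invariant continuous linear form $\phi$ on $H$, and a constant $C$ such that, for all $g\in G$ and $\xi\in H$,
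$$\|\pi(g)\|\le C\,(1+l(g))\qquad\text{and}\qquad \sqrt{l(g)}\;|\phi(\xi)|\le C\,\big(\|\xi\|+\|\pi(g)\xi\|\big).$$
\end{theo}

Thus the affine action of $G$ on the hyperplane $\{\phi=1\}$ is proper with respect to $l$, and its linear part grows at most linearly. For a coned-off graph this recovers \cite[Theorem 1.6]{LD}, with degree $1$ in place of degree $2$. For hyperbolic groups, a conjecture of Shalom predicts a proper affine action on a Hilbert space with degree $0$. We do not address it; see \cite{GZ} for recent progress on $\ell^p$-spaces.

The outline of our proof is Lafforgue's, as is that of \cite{LD}. One sorts the vertices into classes according to their distances to the points of a ball around $x$. One builds a Hilbert norm from these classes, and compares the norms at two base points through a matrix with few non-zero entries in each row and column. From \cite{LD} we take two further ideas: in a fine graph a class is determined by finitely many distances measured near one edge, and the matrix should be allowed negative entries. We consider distances only up to an additive constant, so our classes are essentially the \emph{atoms} of Belk, Bleak and Matucci \cite{BBM}.

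The difference lies in the comparison of the norms, which is the main work in \cite{LD}. There, each class is cut into disjoint differences of classes at the other base point. This uses angles, a normal form for triangles, four cases with a direct and a reverse count, and a disjointness argument. Here the matrix is given by a single identity, valid in every connected graph (Proposition \ref{telescope}). Geometry serves only to locate and count its non-zero entries, and hyperbolicity is used only in Lemma \ref{circuit}. No result of \cite{Laf} or \cite{LD} is assumed.

\medskip
\textbf{Structure of the article.} Section \ref{sec:T} recalls the fixed point property that we need. Section \ref{sec:fine} contains the lemma on triangles and deduces Corollary \ref{cor} from Theorem \ref{main}. Section \ref{sec:tree} explains the idea on a tree. Theorems \ref{rep} and \ref{main} are proved in Section \ref{sec:proof}.

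\section{Strong Property $(T)$ and fixed points}\label{sec:T}

A \emph{length} on a locally compact group $G$ is a continuous, symmetric, subadditive function $l:G\to\mathbb R_+$. Let $\mathcal E_l$ be the class of strongly continuous Hilbert space representations satisfying $\|\pi(g)\|\le e^{l(g)}$. Let $\mathcal C_l(G)$ be the completion of $C_c(G)$ for the norm $\sup_{\pi\in\mathcal E_l}\|\pi(\cdot)\|$.

\begin{definition}\cite{Laf}
The group $G$ has \emph{strong Property $(T)$} if each length $l$ admits $s>0$ with the following property. For every $t\ge0$, there is a real self-adjoint idempotent $p\in\mathcal C_{sl+t}(G)$ such that $\pi(p)$ is a projection onto the invariant vectors for all $\pi\in\mathcal E_{sl+t}$.
\end{definition}

We use it through the following standard consequence.

\begin{proposition}\label{fixed}
Let $G$ have strong Property $(T)$. Let $\pi$ be a strongly continuous representation on a Hilbert space, with $\|\pi(g)\|\le C(1+l(g))$ for some length $l$. If $\phi$ is a non-zero invariant continuous linear form, then there is an invariant vector $\xi$ with $\phi(\xi)=1$.
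\end{proposition}

\begin{proof}
For $t$ large, $\mathcal E_{sl+t}$ contains both $\pi$ and the trivial representation. Write $p=\lim m_n$ with $m_n\in C_c(G)$. The trivial representation gives $\int m_n\to1$. Choose $\eta$ with $\phi(\eta)=1$. Then $\xi=\pi(p)\eta$ is invariant, and $\phi(\xi)=\lim\phi(\pi(m_n)\eta)=\lim\int m_n=1$.
\end{proof}

\section{Fine graphs and geodesic triangles}\label{sec:fine}

\subsection{Fine graphs and a metric on their edges}

Graphs are simplicial and connected, and are identified with their vertex sets. We write $d$ for the path metric, $B(x,k)$ for a closed ball, and $[x,y]$ for a geodesic from $x$ to $y$, possibly of length $0$.

\begin{definition}
A graph is \emph{$\delta$-hyperbolic} if, in every geodesic triangle, each vertex of one side is within $\delta$ of one of the other two sides. It is \emph{uniformly fine} if there is a function $\varphi$ such that, for all $L$, each edge lies on at most $\varphi(L)$ simple loops of length at most $L$.
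\end{definition}

From now on $X$ is uniformly fine and $\delta$-hyperbolic, where $\delta\ge1$ is an integer. We set $L=20\delta$.

\begin{definition}
Two edges are \emph{neighbours} if some simple loop of length at most $L$ contains both. We denote by $\rho$ the resulting path metric on the set of edges, with values in $\mathbb N\cup\{\infty\}$. For an edge $e$, we denote by $Z_r(e)$ the subgraph of $X$ formed by the edges $f$ with $\rho(e,f)\le r$.
\end{definition}

The subgraph $Z_r(e)$ is connected, because it is obtained from $Z_{r-1}(e)$ by attaching loops. It has at most
$$N(r)=(1+L\varphi(L))^r$$
edges. Metrics of this kind appear in \cite{MY}, and $Z_r(e)$ plays the role of the cones of \cite{CD,LD}.

\subsection{Entering a ball}

The following lemma is a variant of the conical thinness of triangles \cite[Proposition 1.10]{CD}. The first step of its proof is the classical almost convexity of balls \cite{Can}.

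\begin{lem}\label{circuit}
Let $k\ge1$, and consider a geodesic triangle with vertices $x,p,q$ whose side $[p,q]$ avoids $B=B(x,k-1)$. Then the $k$-th edges $e$ of $[x,p]$ and $f$ of $[x,q]$ satisfy $\rho(e,f)\le1$.
\end{lem}

\begin{proof}
Write $e=\{z',z\}$ and $f=\{w',w\}$ with $z',w'\in B$.

We first join $z'$ to $w'$ inside $B$ by a path of length at most $4\delta$. If $k-1\le\delta$, we go through $x$. Otherwise, the vertex $z_0\in[x,p]$ at distance $k-1-\delta$ from $x$ is more than $\delta$ away from $[p,q]$. So it is within $\delta$ of some $w_0\in[x,q]$. The path $[z',z_0]\cup[z_0,w_0]\cup[w_0,w']$, with its first and last pieces taken on the triangle, stays in $B$ and has length at most $\delta+\delta+2\delta$. In particular $d(z,w)\le4\delta+2$.

We now join $z$ to $w$ outside $B$. Walk $\delta$ steps from $z$ towards $p$, stopping if $p$ is reached. If it is not reached, we are at distance $k+\delta$ from $x$, and at most $\delta$ further steps lead to $[p,q]\cup[x,q]$. In both cases a path of length at most $2\delta$ avoiding $B$ joins $z$ to some $z_1\in[p,q]\cup[x,q]$. Likewise, such a path joins $w$ to some $w_1\in[p,q]\cup[x,p]$. If $z_1\in[x,q]$, we descend along this side to $w$ in at most $2\delta$ steps. The case $w_1\in[x,p]$ is symmetric. Otherwise we join $z_1$ to $w_1$ along $[p,q]$, in $d(z_1,w_1)\le8\delta+2$ steps. The resulting path from $z$ to $w$ has length at most $12\delta+2$.

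Extract a simple path from each of these two disjoint paths. If $e\ne f$, they form with $e$ and $f$ a simple loop of length at most $16\delta+4\le L$.
\end{proof}

\begin{corollary}\label{entry}
Let $e$ be the $k$-th edge of a geodesic $[x,a]$. Let $\gamma$ be a path from $a$ to a vertex of $B(x,k-1)$, made of at most $m$ geodesics. Then the edge $f$ by which $\gamma$ first enters $B(x,k-1)$ satisfies $\rho(e,f)\le m$.
\end{corollary}

\begin{proof}
The part of $\gamma$ before $f$ avoids the ball. Write it as $[p_0,p_1]\cup\dots\cup[p_{m-1},p_m]$, where $p_0=a$ and $p_m$ is the endpoint of $f$ at distance $k$ from $x$. Choose geodesics $[x,p_i]$, the first containing $e$ and the last ending with $f$. Then apply Lemma \ref{circuit} to the $m$ triangles $x,p_{i-1},p_i$.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}

This subsection assumes Theorem \ref{main} and is not used later. The \emph{coned-off graph} of a finitely generated group $\Gamma$ with subgroups $H_1,\dots,H_m$ is a Cayley graph with one extra vertex for each coset $gH_i$, joined to all elements of that coset. Relative hyperbolicity means that this graph is hyperbolic and uniformly fine \cite{Bow,LD}.

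\begin{proposition}\label{finite}
A group acting on $X$ with a bounded orbit $O$ has a finite orbit.
\end{proposition}

\begin{proof}
We use circumcentres. Let $r$ be the minimum of $v\mapsto\max_{a\in O}d(v,a)$, and let $Y$ be the set where it is attained. This set is non-empty, bounded and invariant. Suppose that it is infinite. In a breadth-first spanning tree of $X$, the paths from the root to $Y$ form an infinite tree of finite height. Some vertex $v$ of this tree has infinitely many children. So there are infinitely many geodesics $[v,y_i]$, with $y_i\in Y\setminus\{v\}$, whose first edges are distinct.

Let $a\in O$. Since $\rho$-balls are finite, Lemma \ref{circuit}, applied at $v$ with $k=1$, shows that $v\in[a,y_i]$ for some $i$. Hence $d(v,a)\le r-1$ for all $a\in O$, which contradicts the choice of $r$.
\end{proof}

Let $\Lambda\le\Gamma$ be the image of a group with strong Property $(T)$. By Theorem \ref{main} and Proposition \ref{finite}, it has a finite orbit in the coned-off graph. If this orbit is a single vertex, then $\Lambda$ is trivial or conjugate into some $H_i$. Otherwise, a finite index subgroup fixes two vertices $u\neq v$. By Lemma \ref{circuit} with $p=q=v$, the geodesics from $u$ to $v$ have finitely many first edges. So a finite index subgroup of $\Lambda$ fixes both ends of an edge. One of these ends is an element of $\Gamma$, so this subgroup is trivial and $\Lambda$ is finite. The last assertion of the corollary is the case of the identity homomorphism. \qed

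\section{The idea on a tree}\label{sec:tree}

This section is only motivation. Suppose that $X$ is a tree, and set $I^x_z=\{a\mid z\in[x,a]\}$. The natural norm of a finitely supported function $\xi$ is given by $\|\xi\|_x^2=\sum_z|\sum_{a\in I_z^x}\xi(a)|^2$. To compare it with $\|\xi\|_y$, we must express the indicator function $F$ of a set $I^y_v$ in terms of those of the sets $I^x_z$. If $z^-$ denotes the neighbour of $z$ towards $x$, summing along $[x,a]$ gives
$$F(a)=F(x)+\sum_{z\ne x}\big(F(z)-F(z^-)\big)\,\mathbf 1_{I_z^x}(a).$$
At most one of the differences is non-zero, whatever the degrees of the vertices.

We will use the same sum in general. The $k$-th vertex of $[x,a]$ will be replaced by a function $d_a^k$. In a tree, this function is the distance to that vertex, up to a constant.

\section{Bounded orbits on uniformly fine hyperbolic graphs}\label{sec:proof}

Write $d_a=d(a,\cdot)$. A \emph{class of level $k\ge0$ at $x$} is a function on $B(x,k)$, considered up to an additive constant, which is the restriction of some $d_a$ with $d(x,a)\ge k$. Let $U_x$ be the set of classes at $x$, and $U_x^+$ the set of those of level at least $1$. For $c\in U_x$ of level $k$ and $h:X\to\mathbb Z$, we set $\chi_c(h)=1$ if $h|_{B(x,k)}$ represents $c$, and $\chi_c(h)=0$ otherwise.

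The minimum of a class of level $k$ lies $k$ below its value at $x$. So $d_a$ represents exactly one class of each level $0,\dots,d(x,a)$, and no other class.

Let $\mathbb C^{(X)}$ be the space of finitely supported functions on $X$. For $\xi\in\mathbb C^{(X)}$, set
$$\phi(\xi)=\sum_a\xi(a),\qquad \widehat\xi(c)=\sum_a\xi(a)\chi_c(d_a),\qquad \|\xi\|_x^2=\sum_{c\in U_x}|\widehat\xi(c)|^2 .$$
All these sums are finite, and $\|\cdot\|_x$ is a pre-Hilbert norm. Indeed, let $a$ be a point of the support of $\xi$ at maximal distance $k$ from $x$, and let $c$ be its class of level $k$. The support lies in $B(x,k)$ and $c$ attains its minimum only at $a$, so $\widehat\xi(c)=\xi(a)\ne0$. The unique class of level $0$ contributes $|\phi(\xi)|^2$ to the sum. Therefore
\begin{equation}\label{easy}
|\phi(\xi)|\le\|\xi\|_x,\qquad\qquad \|\mathbf 1_a\|_x^2=1+d(x,a).
\end{equation}

\subsection{Truncated distance functions}

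Fix $x$. Let $d_a^k(u)$ be the length of a shortest path from $a$ to $u$ that visits $B(x,k)$:
\begin{equation}\label{trunc}
d_a^k(u)=\min_{w\in B(x,k)}\big(d(a,w)+d(w,u)\big).
\end{equation}
This is the McShane--Whitney extension \cite{McS} of $d_a|_{B(x,k)}$. The following facts are immediate.
\begin{itemize}
\item[(a)] $d_a^0=d(a,x)+d_x$, and $d_a^k=d_a$ for $k=d(x,a)$.
\item[(b)] $d_a^k=d_a$ on $B(x,k)$.
\item[(c)] $d_a^k\le d_a^{k-1}\le d_a^k+2$ for $k\geq 1$.
\item[(d)] If $d_a-d_b$ is constant on $B(x,k)$, then $d_a^i-d_b^i$ is constant on $X$ for each $i\le k$.
\end{itemize}

For each $c\in U_x^+$ of level $k$, choose a vertex $a_c$ such that $d_{a_c}$ represents $c$. Let $e_c$ be the $k$-th edge of a geodesic $[x,a_c]$, and set
$$h_c^+=d_{a_c}^{\,k},\qquad h_c^-=d_{a_c}^{\,k-1}.$$
We make such choices at every base point. The norms do not depend on them.

\begin{proposition}\label{telescope}
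Let $F:\mathbb Z^X\to\mathbb C$ be unchanged when a constant is added to its argument. For all $\xi\in\mathbb C^{(X)}$,
$$\sum_a\xi(a)F(d_a)=\phi(\xi)F(d_x)+\sum_{c\in U_x^+}\big(F(h_c^+)-F(h_c^-)\big)\,\widehat\xi(c).$$
\end{proposition}

\begin{proof}
By linearity we may take $\xi=\mathbf 1_a$. By (d), the right-hand side is then
$$F(d_x)+\sum_{k=1}^{d(x,a)}\big(F(d_a^k)-F(d_a^{k-1})\big),$$
which equals $F(d_a)$ by (a).
\end{proof}

\subsection{Locating and counting classes}

\begin{lem}\label{local}
Let $c\in U_x^+$ and $u,y\in X$.
\begin{enumerate}
\item Each of the minima \eqref{trunc} defining $h_c^+(u)$ and $h_c^-(u)$ is attained at a vertex of $Z_1(e_c)$.
\item If $h_c^+(u)\ne h_c^-(u)$, then any path $[u,y]\cup[y,x]$ contains an edge of $Z_4(e_c)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $k$ be the level of $c$ and let $a=a_c$.

1. Let $i\in\{k-1,k\}$, and let $w$ attain the minimum defining $d_a^i(u)$. The first vertex of $[a,w]$ in $B(x,i)$ also attains it, so we may assume that $w$ is this vertex. If $i=k-1$, the last edge of $[a,w]$ is in $Z_1(e_c)$ by Corollary \ref{entry}. If $i=k$, then $d(x,w)=k$ and $[a,w]$ avoids $B(x,k-1)$. So the last edge of $[x,w]$ is in $Z_1(e_c)$ by Lemma \ref{circuit}.

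2. Let $w$ attain the minimum defining $d_a^k(u)$. The path $[a,w]\cup[w,u]$ has length $d_a^k(u)<d_a^{k-1}(u)$, so it avoids $B(x,k-1)$. Extend it by $[u,y]\cup[y,x]$ and apply Corollary \ref{entry} with $m=4$.
\end{proof}

We fix two constants, which depend only on $\delta$ and $\varphi$:
$$R=N(4)+9,\qquad K=3^{N(1)}N(R).$$

\begin{corollary}\label{count}
For each edge $f$, at most $K$ classes $c\in U_x^+$ satisfy $\rho(e_c,f)\le R$.
\end{corollary}

\begin{proof}
There are at most $N(R)$ possibilities for $e_c$, and this edge determines the level $k$ of $c$. Along each edge of the connected graph $Z_1(e_c)$, the function $d_{a_c}$ changes by $-1$, $0$ or $1$. So its restriction to $Z_1(e_c)$ has at most $3^{N(1)}$ possibilities, up to a constant. By Lemma \ref{local}(1), this restriction determines $h_c^+$ up to a constant, and hence determines $c$ by (b).
\end{proof}

\subsection{Comparison between base points}

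Fix two vertices $x,y$ and a geodesic $[x,y]$, and set $n=d(x,y)$. Consider the matrix
$$A(c',c)=\chi_{c'}(h_c^+)-\chi_{c'}(h_c^-)\in\{-1,0,1\},\qquad c'\in U_y,\quad c\in U_x^+ .$$
The row indexed by the class of level $0$ vanishes.

\begin{lem}\label{sparse}
If $A(c',c)\ne0$, then either $\rho(e_c,e_{c'})\le R$, or each of $e_c$ and $e_{c'}$ is within $\rho$-distance $R$ of an edge of $[x,y]$.
\end{lem}

\begin{proof}
Let $j\geq 1$ be the level of $c'$, and let $v$ be the endpoint of $e_{c'}$ at distance $j$ from $y$. One of the two functions $h_c^\pm$ represents $c'$. Call it $h$, so that $h(y)=h(v)+j$. By Lemma \ref{local}(1), the minimum defining $h(v)$ is attained at a vertex $w$ of $Z_1(e_c)$. Then
$$d(a_c,w)+d(w,y)\ \ge\ h(y)\ =\ d(a_c,w)+d(w,v)+j .$$
Thus $d(y,w)=d(y,v)+d(v,w)$, and $e_{c'}$ is the $j$-th edge of a geodesic from $y$ to $w$.

Since $A(c',c)\neq0$, the functions $h_c^+$ and $h_c^-$ differ at some $u\in B(y,j)$. By Lemma \ref{local}(2), some edge $f$ of $Z_4(e_c)$ lies on $[u,y]$ or on $[x,y]$. Inside $Z_4(e_c)$, join $w$ to the endpoint of $f$ nearer to $y$ by a path $\gamma$ with at most $N(4)$ edges.

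If $f$ lies on $[u,y]$, then $\gamma$ ends in $B(y,j-1)$. By Corollary \ref{entry}, applied at $y$, the edge $e_{c'}$ is within $\rho$-distance $N(4)$ of an edge of $\gamma$. Hence $\rho(e_c,e_{c'})\le N(4)+4$.

If $f$ lies on $[x,y]$, extend $\gamma$ along this geodesic to $y$. Every edge of the extended path is within $\rho$-distance $8$ of an edge of $[x,y]$. By Corollary \ref{entry}, one of them is within $\rho$-distance $N(4)+1$ of $e_{c'}$. As $\rho(e_c,f)\le4$, the second alternative holds.
\end{proof}

\begin{proposition}\label{compare}
For all $\xi\in\mathbb C^{(X)}$,
$$\|\xi\|_y\le(K+1)(1+n)\,\|\xi\|_x\qquad\text{and}\qquad \sqrt n\;|\phi(\xi)|\le\sqrt K\,\big(\|\xi\|_x+\|\xi\|_y\big).$$
\end{proposition}

\begin{proof}
By Lemma \ref{sparse} and Corollary \ref{count}, used at $x$ and at $y$, each row and each column of $A$ has at most $K+Kn$ non-zero entries. By the Cauchy--Schwarz inequality, $A:\ell^2(U_x^+)\to\ell^2(U_y)$ therefore has norm at most $K(1+n)$. Proposition \ref{telescope} with $F=\chi_{c'}$ reads
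$$\widehat\xi(c')=\phi(\xi)\,\widehat{\mathbf 1_x}(c')+\sum_{c\in U_x^+}A(c',c)\,\widehat\xi(c),\qquad c'\in U_y.$$
With \eqref{easy}, this gives $\|\xi\|_y\le\big(\sqrt{1+n}+K(1+n)\big)\|\xi\|_x$, and the first inequality follows.

For the second, apply Proposition \ref{telescope} to $F(h)=h(y)-h(x)$, and write $S=\sum_a\xi(a)\big(d(a,y)-d(a,x)\big)$ for its left-hand side. We have $F(d_x)=n$. By (b) and (c), the coefficient $F(h_c^+)-F(h_c^-)$ equals $h_c^+(y)-h_c^-(y)$ and has modulus at most $2$. By Lemma \ref{local}(2) with $u=y$, it vanishes unless $e_c$ is within $\rho$-distance $4$ of an edge of $[x,y]$. By Corollary \ref{count}, this leaves at most $Kn$ classes. The Cauchy--Schwarz inequality gives
$$|S-n\phi(\xi)|\le2\sqrt{Kn}\,\|\xi\|_x .$$
Exchanging $x$ and $y$ changes the sign of $S$, so also $|S+n\phi(\xi)|\le2\sqrt{Kn}\,\|\xi\|_y$. Adding the two estimates yields $2n|\phi(\xi)|\le2\sqrt{Kn}\,(\|\xi\|_x+\|\xi\|_y)$.
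\end{proof}

\subsection{Proof of Theorems \ref{rep} and \ref{main}}

Let $H$ be the completion of $\mathbb C^{(X)}$ for $\|\cdot\|_x$, and set $(\pi(g)\xi)(a)=\xi(g^{-1}a)$. The norms are defined from the metric and the base point alone, so $\|\pi(g)\xi\|_x=\|\xi\|_{g^{-1}x}$. We apply Proposition \ref{compare} with $y=g^{-1}x$, for which $n=l(g)$.

The first inequality shows that $\pi(g)$ extends to $H$, with norm at most $(K+1)(1+l(g))$. Vertex stabilizers are open, so $l$ is locally constant, and so is $g\mapsto\pi(g)\xi$ for $\xi\in\mathbb C^{(X)}$. By density, $\pi$ is strongly continuous. By \eqref{easy}, $\phi$ extends to a non-zero invariant continuous linear form on $H$. The second inequality then extends by continuity:
$$\sqrt{l(g)}\;|\phi(\xi)|\le\sqrt K\,\big(\|\xi\|+\|\pi(g)\xi\|\big)\qquad\text{for all }\xi\in H.$$
This proves Theorem \ref{rep}, with $C=K+1$.

Suppose finally that $G$ has strong Property $(T)$. Since $l$ is a length, Proposition \ref{fixed} provides an invariant vector $\xi\in H$ with $\phi(\xi)=1$. The last inequality becomes
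$$d(x,gx)\le4K\|\xi\|^2\qquad\text{for all }g\in G.$$
As the vertex $x$ was arbitrary, Theorem \ref{main} is proved. \qed

\end{document}
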